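\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\operatorname{red}}
\newcommand{\scale}{\operatorname{sc}}
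\newcommand{\sig}{\operatorname{sig}}

\begin{document}
\title{Binary codes with $t$ disjoint repair groups\\ and subquadratic redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has the $t$-disjoint repair group property if each of its symbols can be computed from each of $t$ disjoint sets of other symbols. Li and Wootters obtained such codes with length $N$ and redundancy $O(t^{0.585}\sqrt N)$ for $t\le\sqrt N$, over a large alphabet. We improve this bound by a power of $N$ for every $t=N^\tau$ with $0<\tau<1/2$, and our codes are binary. Their redundancy is at most $t^{2-\tau/9}$ on this whole range, and at most $t^{1.772}$ once $t\ge N^{1/3}$. For example, the redundancy falls from about $N^{0.646}$ to $N^{0.489}$ at $t=N^{1/4}$, and from about $N^{0.695}$ to $N^{0.591}$ at $t=N^{1/3}$. These codes are nonlinear. They come from lifted codes along quadratic curves, whose overlapping parity checks we make disjoint by working modulo a power of two. For $N^{1/3}\le t\le N^{1/2}$ we also construct binary \emph{linear} codes with redundancy $O(N^{0.416}t^{0.755})$.
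\end{abstract}

\section{Introduction}\label{sec:intro}

We study how much redundancy a code needs if every symbol must be recoverable in many independent ways. The \emph{redundancy} of a code $\cC\subseteq\Sigma^N$ is $N-\log_{|\Sigma|}|\cC|$, and the recovery requirement is the following.

\begin{definition}
A \emph{repair group} for a coordinate $i$ of $\cC\subseteq\Sigma^N$ is a set $S\subseteq[N]\setminus\{i\}$ such that $c|_S$ determines $c_i$ for all $c\in\cC$. The code has the \emph{$t$-disjoint repair group property} ($t$-DRGP) if every coordinate has $t$ pairwise disjoint repair groups.
\end{definition}

A code with the $t$-DRGP has distance greater than $t$, so its redundancy is at least $t$. On the constructive side, the lifted multiplicity codes of Li and Wootters~\cite[Theorem 1.2 and Corollary 1.3]{LW19} have redundancy $O(t^{\log_2(3)-1}\sqrt N)$ for $t\le\sqrt N$. To our knowledge this is the best published bound, over any alphabet, for $t=N^\tau$ with $0<\tau\le1/2$. Our main result, Theorem~\ref{thm:main}, lowers the exponent for every $\tau\in(0,1/2)$. Figure~\ref{fig:tradeoff} shows the comparison.

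\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=17,yscale=6.5]
\draw[->] (0,0) -- (.54,0) node[right] {$\log_N t$};
\draw[->] (0,0) -- (0,.88) node[above] {$\log_N(\text{redundancy})$};
\node[below] at (.25,0) {$1/4$};
\node[below] at (.3333,0) {$1/3$};
\node[below] at (.5,0) {$1/2$};
\node[left] at (0,.5) {$1/2$};
\node[left] at (0,.7925) {$.792$};
\draw[blue,thick] (0,.5) -- (.5,.7925);
\node[blue] at (.16,.67) {\footnotesize\cite{LW19}};
\draw[red,thick,domain=0:.25,variable=\x] plot ({\x},{\x*(2-\x/9)});
\draw[red,thick] (.25,.5) -- (.3333,.5905) -- (.4082,.7232) -- (.5,.7925);
\draw[red,dashed] (.3333,.6667) -- (.4082,.7232);
\node[red] at (.085,.31) {\footnotesize Theorem~\ref{thm:main}};
\draw[orange,dotted,thick] (0,.5) -- (.5,.5);
\draw[gray,dotted,thick] (0,0) -- (.5,.5);
\end{tikzpicture}

\medskip
\begin{tabular}{l|cccccccc}
$\log_N t$ & $1/10$ & $1/6$ & $1/4$ & $3/10$ & $1/3$ & $2/5$ & $9/20$ & $1/2$\\\hline
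\cite{LW19}, large alphabet & .559 & .598 & .647 & .676 & .695 & .734 & .764 & .793\\
Theorem~\ref{thm:main}, binary & .199 & .330 & .489 & .555 & .591 & .709 & .755 & .793
\end{tabular}
\caption{Redundancy exponents, rounded up in the table. The dashed red segment and its solid continuation to the right are attained by linear codes. The dotted lines are the lower bounds $\Omega(\sqrt N)$ for linear codes and $t$ for all codes.}
\label{fig:tradeoff}
\end{figure}

\paragraph{Contributions.}
\begin{enumerate}
\item For $t=N^\tau$ and $0<\tau<1/2$ we construct binary codes with the $t$-DRGP and redundancy at most $t^{2-\tau/9}$. For $\tau\ge1/3$ the redundancy is at most $t^{\log_2(2+\sqrt2)+o(1)}\approx t^{1.772}$. These codes are nonlinear. For $\tau\le1/4$ this is unavoidable, since their redundancy is below the lower bound for linear codes.
\item For $1/3\le\tau<1/2$ we construct binary linear codes whose redundancy is smaller than the bound of \cite{LW19} by a factor of about $(N/t^2)^{0.085}$.
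\end{enumerate}
Thus the trade-off of \cite{LW19} is not tight for any $\tau\in(0,1/2)$, and it can be beaten without a large alphabet. This addresses the first and fourth open questions of that paper. We do not determine the optimal redundancy. In particular, we do not reach the lower bound $t$, and we do not improve the exponent at $\tau=1/2$.

\paragraph{Organization.}
The rest of this section covers earlier work, outlines the construction and states the main theorem. Section~\ref{sec:prelim} explains how we pass from parity checks to codes. Section~\ref{sec:poly} constructs the polynomials that make overlapping checks disjoint. Section~\ref{sec:span} bounds the span of the checks, which controls the redundancy. Section~\ref{sec:drgp} builds the repair groups and proves the main theorem.

\subsection{Background and Related Work}

\subsubsection{Disjoint repair groups}
Work on private information retrieval (PIR) codes gave codes with the $t$-DRGP and redundancy $O(t\sqrt N)$~\cite{FVY15,AY19}. The lifted Reed--Solomon codes of Guo, Kopparty and Sudan~\cite{GKS13} have redundancy about $N^{0.792}$ at $t=\sqrt N$, and partially lifted codes~\cite{FGW17} have redundancy about $N^{0.714}$ at $t=N^{1/4}$. Li and Wootters~\cite{LW19} combined lifting with multiplicity codes~\cite{KSY14} to obtain the bound quoted above. Holzbaur et al.~\cite{HPPVY21} extended their analysis to more variables, which helps when $t>\sqrt N$.

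Less was known for binary codes. Wedge-lifted codes~\cite{HKLW20} have redundancy $t^{\log_2(2-2^{-d})}\sqrt N$ at $t=N^{1/(2d)}$, for example about $N^{0.702}$ at $t=N^{1/4}$. The authors of \cite{HKLW20} asked whether binary codes can achieve $O(t^{1-\eps}\sqrt N)$ for every $\tau\in(0,1/2)$. Corollary~\ref{cor:main} shows that they can.

For $t\ge2$, linear codes need redundancy $\Omega(\sqrt N)$~\cite{RV16,Woo16}. The proofs use linearity.

\subsubsection{Lifting and polynomials modulo prime powers}

\paragraph{Lifted codes.}
For $q=2^\ell$, the indicator vectors of the lines in $\F_q^2$ span a space of dimension about $3^\ell$ in characteristic two; see \cite{GKS13} and \cite[Appendix B]{LW19}. Lavauzelle and Nardi~\cite{LN19} and Liu et al.~\cite{LHPPW21} replaced lines by graphs of polynomials of higher degree. For quadratics the dimension is $\Theta((2+\sqrt2)^\ell)$~\cite{LHPPW21}. Our constants $3$ and $2+\sqrt2$ are these known ones. We use the transposed incidence matrices, and we need versions of these bounds that allow weights and hold modulo $2^k$.

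\paragraph{Polynomials modulo prime powers.}
There are two integer polynomials of degree $o(n)$ on $\{0,1\}^n$ that are both nonzero at the origin and never both nonzero elsewhere, provided that they are read modulo suitable prime powers. This phenomenon lies behind the Ramsey graphs of Frankl and Wilson~\cite{FW81} and the polynomials of Barrington, Beigel and Rudich~\cite{BBR94}. It was isolated by Gopalan~\cite{Gop14}. Lubetzky and Stav~\cite{LS09} used a construction of this kind to show that nonlinear index codes can far outperform linear ones. Our Lemma~\ref{lem:window} is a variant of these polynomials.

\subsection{Our approach}

\subsubsection{Breaking ties between checks}
Index the coordinates by the polynomials $y\in\F_q[X]$ of degree at most $d$. For a coordinate $x$ and a \emph{slope} $\lambda\in\F_q$, consider the parity check on the set $\{y:y(\lambda)=x(\lambda)\}$. When $d=1$, the $q$ checks through $x$ meet only at $x$, and this is the code of \cite{GKS13}. When $d=2$, the length grows from $q^2$ to $q^3$, while the span of the checks grows only from $q^{1.585}$ to $q^{1.772}$. However, a coordinate $y\ne x$ may now lie in two of the checks through $x$.

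We multiply each check by a \emph{tie-breaking} polynomial in the bits of $y$, which removes $y$ from at least one of the two checks. This polynomial has degree $o(\ell)$, so it enlarges the span only by a factor $q^{o(1)}$. No such polynomial exists over a field, but we find one modulo a large constant power of two. It is important that the modulus is a power of \emph{two}, because the bound $q^{1.772}$ survives modulo $2^k$.

\subsubsection{Weighting the slopes}
A multiplicity code in effect stores a vector at each point, and weights it by $(1,\lambda,\lambda^2,\dots)$ along a line of slope $\lambda$. These weights form a Reed--Solomon code, so many lines are needed for one repair. We take the weights from a locally decodable code instead. Each entry of the vector can then be repaired from only $q^{o(1)}$ slopes, and so it can serve as a separate coordinate. This lengthens the code by a factor of up to $q$ while keeping $t=q^{1-o(1)}$.

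\subsubsection{Longer codes}
To handle $N$ much larger than $t^4$, we index coordinates by quadratic forms in $m+1$ variables and checks by points of projective $m$-space. If a form does not vanish at $v$, then it has at most two zeros on each line through $v$. We separate different lines by a second family of checks, and we separate the two zeros on one line by breaking the tie. The saving from the case $d=2$ is kept on every line.

\medskip
We can now state the result. Throughout,
\[
\alpha=\log_2 3=1.5849\ldots,\qquad \beta=\log_2(2+\sqrt2)=1.7715\ldots .
\]

\begin{theorem}\label{thm:main}
Fix $\tau\in(0,1/2]$ and let $t=\lfloor N^\tau\rfloor$. For all large $N$, there are binary codes of length $N$ with the $t$-DRGP whose redundancy is at most the following.
\begin{enumerate}
\item $t^{\alpha}\,(N/t^2)^{2-\alpha}\,N^{o(1)}$, if $\tau\ge1/3$. These codes are linear.
\item $t^{\beta}\,\max\{1,N/t^3\}^{2-\beta}\,N^{o(1)}$, if $\tau\ge1/4$.
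\item $t^{2-(2-\beta)/m}\,N^{o(1)}$, for any fixed integer $m\ge2$ with $\tau\ge\frac{2m}{(m+1)(m+2)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\tau\in(0,1/2)$ there is $c>0$ such that, for all large $N$ and $t=\lfloor N^\tau\rfloor$, some binary code of length $N$ has the $t$-DRGP and redundancy at most
\[
\min\bigl\{\,t^{2-\tau/9},\ \ N^{-c}\cdot t^{\log_2(3)-1}\sqrt N\,\bigr\}.
\]
\end{corollary}

Interleaving codewords gives the same bounds over every alphabet whose size is a power of two, including the alphabets of \cite{LW19}. In parts 2 and 3 the checks are explicit, but their right-hand sides are chosen by averaging, and we do not give an efficient encoder.

\begin{remark}[Why $t^2$ is a natural threshold]
Suppose that $t\le\sqrt N$ and that each coordinate $x$ has $t$ checks with coefficients in $\{0,\pm1\}$, which equal $1$ at $x$ and otherwise have disjoint supports. Let row $x$ of a matrix $W$ be the sum of these checks. Then $W$ has $t$ on the diagonal and entries in $\{0,\pm1\}$ elsewhere. Its rational rank is at least $(\operatorname{tr}W)^2/\|W\|_F^2\ge Nt^2/(t^2+N)\ge t^2/2$. So such checks always span at least $t^2/2$ dimensions over $\Q$. Corollary~\ref{cor:main} goes below this threshold by a power of $t$.
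\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=2^\ell$, and we identify $\F_q$ with $\F_2^\ell$ by fixing a basis. We write $\one[\cdot]$ for a $0/1$ indicator and $|z|$ for the Hamming weight. Let $\nu$ be the $2$-adic valuation on $\Q$, with $\nu(0)=\infty$. We call a rational number \emph{even} if its valuation is at least $1$. Rationals of nonnegative valuation can be reduced modulo $2^k$.

\begin{proposition}\label{prop:lucas}
Let $n\ge1$ and $a\ge0$. Then $\binom{n-1}{2^a-1}$ is odd if and only if $2^a\mid n$. If $2^a\mid n$, then $\nu\bigl(\binom n{2^a}\bigr)=\nu(n)-a$.
\end{proposition}
\begin{proof}
By Lucas's theorem, $\binom{n-1}{2^a-1}$ is odd exactly when the last $a$ binary digits of $n-1$ are ones. For the second claim, use $\binom n{2^a}=\frac n{2^a}\binom{n-1}{2^a-1}$.
\end{proof}

\subsection{Degree and height}

View the bits of $z\in\F_2^n$ as the integers $0$ and $1$. A function from $\F_2^n$ to a commutative ring is then a unique multilinear polynomial, whose coefficients are integer combinations of the values of the function. The \emph{degree} of the function is the degree of this polynomial. A function of only $j$ bits has degree at most $j$, and the degree of a product is at most the sum of the degrees. A function $P:\F_2^n\to\Q$ has \emph{height} at most $h$ if $\nu(P(z))\ge-h$ for all $z$.

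Let $\cP(n,d)$ be the set of multilinear monomials of degree at most $d$ in $n$ bits. In our proofs, $\eps'$ denotes a quantity that does not depend on $\ell$ and tends to $0$ with $\eps$; it may change from line to line. For fixed $C$ and $C'$, the entropy bound on binomial sums gives
\begin{equation}\label{eq:mono}
|\cP(C\ell,C'\eps\ell)|\le q^{\eps'}.
\end{equation}

The next lemma is a standard fact about nonclassical polynomials; see \cite{TZ12}.

\begin{lemma}\label{lem:affine}
Let $P:\F_2^{n'}\to\Q$ have degree at most $d$ and height at most $k-1$, and let $\varphi:\F_2^n\to\F_2^{n'}$ be affine over $\F_2$. Then $2^{k-1}P\circ\varphi$, reduced modulo $2^k$, is in the span of $\cP(n,d+k)$.
\end{lemma}
\begin{proof}
The parity of the bits $y_j$, $j\in S$, equals $\sum_{\emptyset\ne S'\subseteq S}(-2)^{|S'|-1}\prod_{j\in S'}y_j$. So every bit of $\varphi(y)$ is an integer combination of terms $2^i\cdot(\text{monomial of degree at most }i+1)$. A product of at most $d$ such bits is then an integer combination of terms $2^i\cdot(\text{monomial of degree at most }i+d)$. The terms with $i\ge k$ vanish modulo $2^k$, and the coefficients of $2^{k-1}P$ have nonnegative valuation.
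\end{proof}

\subsection{From checks to codes}

Given $k\ge1$ and $q$, let $\cO=(\Z/2^k\Z)[X]/(P)$, where $P$ is monic of degree $\ell$ and irreducible modulo $2$. This ring contains $\Z/2^k\Z$, has $q^k$ elements, and satisfies $\cO/2\cO=\F_q$. If $w\in\cO$ is congruent to $0$ or $1$ modulo $2$, then $w^{2^k}$ equals $0$ or $1$, respectively. All spans below are over $\cO$.

Let $\red(N,t)$ be the least redundancy of a binary code of length $N$ with the $t$-DRGP.

\begin{lemma}\label{lem:code}
Let $\cG$ be a set of functions from a finite set $\cX$ to $\cO$. Suppose that for each $x\in\cX$, the span of $\cG$ contains $t$ functions that are nonzero at $x$ and whose supports pairwise meet only in $x$. Then $\red(N,t)\le k\ell\,|\cG|$ for all $N\le|\cX|$. If $k=1$, the bound is attained by a linear code.
\end{lemma}
\begin{proof}
The hypothesis is preserved by restriction to a subset of $\cX$, so assume $N=|\cX|$. Let $\cC$ be a largest fiber of the map
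\[
\{0,1\}^{\cX}\to\cO^{\cG},\qquad c\mapsto\Bigl(\sum_y g(y)c_y\Bigr)_{g\in\cG}.
\]
Then $|\cC|\ge2^Nq^{-k|\cG|}$. For any $f$ in the span of $\cG$, the sum $\sum_yf(y)c_y$ is constant on $\cC$. If $f(x)\ne0$, then the symbols in $\operatorname{supp}(f)\setminus\{x\}$ determine $f(x)c_x$, and hence the bit $c_x$. If $k=1$, the map is $\F_2$-linear, and we take $\cC$ to be its kernel.
\end{proof}

It is convenient to design the checks over $\Q$ and to reduce them afterwards.

\begin{definition}
A family of functions $F_\lambda:\F_2^n\to\Q$, $\lambda\in\Lambda$, is \emph{separated} if $F_\lambda(0)=1$ for all $\lambda$, and if for each $z\ne0$ the value $F_\lambda(z)$ is even for all but at most one $\lambda$.
\end{definition}

Given a separated family of height at most $k-1$, define
\begin{equation}\label{eq:translate}
f_{x,\lambda}(y)=2^{k-1}F_\lambda(y-x)\bmod 2^k.
\end{equation}
Then $f_{x,\lambda}(x)=2^{k-1}\ne0$, and for each $y\ne x$ at most one $\lambda$ has $f_{x,\lambda}(y)\ne0$.

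\section{Tie-breaking polynomials}\label{sec:poly}

\subsection{Windows}

Fix an integer $B\ge 1$. We consider vectors $p=(p_1,\dots,p_a)$ made of $a\le B$ blocks, each of at most $b$ bits. Let $L$ be the least integer with $2^L>Bb$, so that $2^L\le2Bb$. The \emph{scale} of a nonzero $p$ is
\[
\scale(p)=L-\min_i\nu(|p_i|)\in\{1,\dots,L\}.
\]
We write $z_{<a}$ for the prefix $(z_1,\dots,z_{a-1})$. A \emph{window} is an interval $(s,s^+]$ of scales.

\begin{lemma}\label{lem:order}
Let $a_1\ge a_2\ge\cdots$, and let $I_1,I_2,\dots$ be disjoint windows in increasing order. For every $z$, there is at most one $j$ such that $z_{<a_j}\ne0$ and $\scale(z_{<a_j})\in I_j$.
\end{lemma}
\begin{proof}
Suppose that $j<j'$ both qualify. Then $z_{<a_{j'}}$ is a prefix of $z_{<a_j}$, so its scale is no larger. But $I_{j'}$ lies above $I_j$.
\end{proof}

The next lemma gives a polynomial that is $2$-adically small at all nonzero points outside one window. The order of the quantifiers matters: the height does not depend on $K$, and none of the constants depends on $b$.

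\begin{lemma}\label{lem:window}
Fix $B$. For every integer $s\ge0$ there is an integer $h(s)$, and for every $K\ge1$ there is then an integer $s^+>s$, such that the following holds for all large $b$ and all $0\le a\le B$. There is a function $Q$ of $a$ blocks, with degree at most $b$ and height at most $h(s)$, such that $Q(0)=1$ and
\[
\nu(Q(p))\ge K\qquad\text{whenever }p\ne0\text{ and }\scale(p)\notin(s,s^+].
\]
\end{lemma}
\begin{proof}
Put $s'=s+\lceil\log_2(4B)\rceil$ and $h=h(s)=s'2^s$. Choose $s^+>s$ with $2^{s^+}\ge8B^2(K+h)$. Take $b$ large enough that $L\ge\max\{s',s^+\}$. Let $Q=ZY$, where
\[
Z(p)=\prod_{j=1}^{2^s-1}\left(1-\binom{|p|}{2^{L-s'}}\Big/\binom{j2^{L-s}}{2^{L-s'}}\right),
\qquad
Y(p)=\prod_{i=1}^a\binom{|p_i|-1}{2^{L-s^+}-1}^{2(K+h)}.
\]
The binomial coefficients are read as polynomials in their upper arguments. Since $\binom{-1}{n}=\pm1$, we have $Q(0)=1$. The degree of $Z$ is at most $2^{s+L-s'}\le b/2$, and the degree of $Y$ is at most $2B(K+h)2^{L-s^+}\le b/2$.

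By Proposition~\ref{prop:lucas}, the $j$th denominator in $Z$ has valuation $\nu(j)+s'-s\le s'$. Hence $Z$ has height at most $h$. So does $Q$, because $Y$ takes integer values.

Let $p\ne0$. If $\scale(p)\le s$, then $|p|=j2^{L-s}$ for some $1\le j<2^s$, so $Z(p)=0$. If $\scale(p)>s^+$, then some $|p_i|$ is not divisible by $2^{L-s^+}$. The corresponding binomial coefficient in $Y$ is even by Proposition~\ref{prop:lucas}, so $\nu(Q(p))\ge2(K+h)-h\ge K$.
\end{proof}

\subsection{Breaking a tie}

A tie between two checks will always appear as a pair of arguments $(u,w)$ and $(u,u+w)$ with $u\ne0$. Here $u,w\in\F_2^\ell$. The tie-breaker is the function $A_0$ of the next lemma. The functions $A_1,\dots,A_J$ are needed only for part 3 of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tie}
For all $\eps>0$ and $K\ge1$ there are $J$ and $h$ such that the following holds for all large $\ell$. There are functions $A_0,\dots,A_J:\F_2^\ell\times\F_2^\ell\to\Q$, with degree at most $\eps\ell$ and height at most $h$, such that:
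\begin{enumerate}
\item[(a)] $A_0+\dots+A_J=1$, and $A_0(0,w)=1$ for all $w$;
\item[(b)] if $u\ne0$, then at least one of $A_0(u,w)$ and $A_0(u,u+w)$ has valuation at least $K$;
\item[(c)] if $j\ge1$, then at least one of $A_j(u,w)$ and $A_j(u,u+w)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $u$ and $w$ in the same way into $B=\lceil4/\eps\rceil$ blocks of at most $b=\lceil\ell/B\rceil$ bits. When $u_a\ne0$, let $\omega_a(u,w)$ be the bit of $w_a$ at the first position where $u_a$ has a one. Then
\begin{equation}\label{eq:flip}
\omega_a(u,u+w)\ne\omega_a(u,w).
\end{equation}

List the $J=2B$ pairs $(a,\xi)\in[B]\times\{0,1\}$ in nonincreasing order of $a$. Apply Lemma~\ref{lem:window} to each pair in turn, with the given $K$. We start the first window at $s=0$ and each later window at the end of the previous one. This gives increasing disjoint windows $I_{a,\xi}$ and functions $Q_{a,\xi}$ of $a-1$ blocks, with heights bounded independently of $\ell$. Let $A_1,\dots,A_J$ be the functions
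\[
A_{a,\xi}(u,w)=\one[u_a\ne0\text{ and }\omega_a(u,w)=\xi]\cdot Q_{a,\xi}(u_{<a}),
\]
and let $A_0=1-\sum_{a,\xi}A_{a,\xi}$. The indicator depends on at most $2b$ bits, so all degrees are at most $3b\le\eps\ell$. Property (a) is immediate, and (c) follows from \eqref{eq:flip}.

For (b), let $a_0$ be the first nonzero block of $u$. The terms $A_{a,\xi}$ with $a<a_0$ vanish. The two terms with $a=a_0$ sum to $1$, since $u_{<a_0}=0$. Therefore
\[
A_0(u,w)=-\sum_{a>a_0}\sum_\xi A_{a,\xi}(u,w),
\]
and $u_{<a}\ne0$ in all these terms. By Lemma~\ref{lem:order}, at most one pair $(a,\xi)$ has $\scale(u_{<a})\in I_{a,\xi}$, and this pair depends only on $u$. Every other term has valuation at least $K$. By (c), the exceptional term vanishes at one of $(u,w)$ and $(u,u+w)$.
\end{proof}

\subsection{Breaking a tie inside a window}

For long codes we need one function that both selects a window and breaks a tie. The product $Q(p)A_0(u,w)$ is not enough, since we need the value $1$ at $p=0$ for all $u$ and $w$. We use the other functions $A_j$ to correct this.

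\begin{lemma}\label{lem:psi}
Fix $B$ and $\eps>0$. For every integer $s\ge0$ there are $s^+>s$ and $h$ such that the following holds for all large $b$ and $\ell$ and all $0\le a\le B$. There is a function $\Psi(p,u,w)$, where $p$ has $a$ blocks and $u,w\in\F_2^\ell$, with degree at most $b+\eps\ell$ and height at most $h$, such that:
\begin{enumerate}
\item[(a)] $\Psi(0,u,w)=1$;
\item[(b)] if $p\ne0$ and $\scale(p)\notin(s,s^+]$, then $\Psi(p,u,w)$ is even;
\item[(c)] if $p\ne0$ and $u\ne0$, then at least one of $\Psi(p,u,w)$ and $\Psi(p,u,u+w)$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(s)$ be as in Lemma~\ref{lem:window}. Take $A_0,\dots,A_J$ from Lemma~\ref{lem:tie} with $K=h(s)+1$, and let $h_A$ bound their heights. Now apply Lemma~\ref{lem:window} $J+1$ times with $K=h_A+1$. This gives consecutive windows $I_0,\dots,I_J$, the first of which starts at $s$, and functions $Q_0,\dots,Q_J$. The height of $Q_0$ is at most $h(s)$. Let $s^+$ be the end of $I_J$, and put
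\[
\Psi(p,u,w)=\sum_{j=0}^JQ_j(p)A_j(u,w).
\]
The bounds on the degree and height are clear, and (a) holds because $\sum_jA_j=1$.

Let $p\ne0$. If $\scale(p)\notin I_j$, then the $j$th term has valuation at least $(h_A+1)-h_A=1$. This proves (b). It also reduces (c) to the single term $j$ with $\scale(p)\in I_j$, if there is one. If $j\ge1$, this term vanishes at one of the two arguments. If $j=0$, then at one of the two arguments it has valuation at least $-h(s)+(h(s)+1)=1$.
\end{proof}

\section{The span of the checks}\label{sec:span}

In this section $d\in\{1,2\}$, and we put $\rho_1=3$ and $\rho_2=2+\sqrt2$. We identify $y\in\F_q^{d+1}$ with the polynomial $y(X)=\sum_{s=0}^dy_sX^s$. For $T\subseteq\{0,\dots,\ell-1\}$, let
\[
\sS_T=\Bigl\{\sum_{i\in T}s_i2^i:\ s_i\in\{0,\dots,d\}\Bigr\}.
\]
We first reduce the size of the span to a count of these digit sums.

\begin{lemma}\label{lem:span}
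Let $k\ge1$, let $E$ be a finite set of nonnegative integers, and let $U_1,\dots,U_M:\F_q\to\F_q$ be linear combinations of the monomials $\lambda^n$ with $n\in E$. There are lifts $\tilde U_j:\F_q\to\cO$ of the $U_j$, and a set $\cG$ of functions from $\F_q^{d+1}\times[M]$ to $\cO$ with
\[
|\cG|\le(3\ell+1)^{k2^k}\sum_{T\subseteq\{0,\dots,\ell-1\}}|E+\sS_T|,
\]
such that for all $\lambda,c\in\F_q$ the function $(y,j)\mapsto\tilde U_j(\lambda)\,\one[y(\lambda)=c]$ is in the span of $\cG$.
\end{lemma}
\begin{proof}
Fix a lift $\tilde c\in\cO$ of every $c\in\F_q$, with $\tilde1=1$. If $U_j(\lambda)=\sum_{n\in E}c_{j,n}\lambda^n$, put $\tilde U_j(\lambda)=\sum_{n\in E}\tilde c_{j,n}\tilde\lambda^n$. The map $y\mapsto y_s^{2^i}$ is $\F_2$-linear, so it has a lift $Y_{s,i}:\F_q^{d+1}\to\cO$ of degree at most $1$ in the bits of $y$. Given $\lambda$ and $c$, define for $0\le i<\ell$
\[
H_i=\sum_{s=0}^dY_{s,i}\,\tilde\lambda^{s2^i},\qquad W_i=H_i+\tilde c^{\,2^i}.
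\]
Then $W_i$ reduces to $(y(\lambda)+c)^{2^i}$ modulo $2$. Hence $\prod_iW_i$ reduces to $(y(\lambda)+c)^{q-1}\in\{0,1\}$, and in $\cO$ we have
\[
\one[y(\lambda)=c]=1-\prod_{i=0}^{\ell-1}W_i^{2^k}.
\]

Read indices modulo $\ell$, and put $\Delta_i=W_{i-k}^{2^k}-W_i$. This function has degree at most $2^k$ and takes values in $2\cO$. We get
\[
\one[y(\lambda)=c]=1-\prod_{i=0}^{\ell-1}\bigl(H_i+\tilde c^{\,2^i}+\Delta_i\bigr).
\]
Expand the product. Every term with at least $k$ factors $\Delta_i$ vanishes. So $\one[y(\lambda)=c]$ is a combination of functions $\mathsf m(y)\prod_{i\in T}H_i$, where $\mathsf m\in\cP((d+1)\ell,k2^k)$ and $T$ may be empty.

Finally, collect the powers of $\tilde\lambda$ to write
\[
\tilde U_j(\lambda)\prod_{i\in T}H_i(y)=\sum_{n\in E+\sS_T}\tilde\lambda^n\,\Gamma_{T,n}(y,j).
\]
The functions $\Gamma_{T,n}$ depend on neither $\lambda$ nor $c$. Let $\cG$ consist of all the products $\mathsf m\cdot\Gamma_{T,n}$.
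\end{proof}

\begin{lemma}\label{lem:digits}
For all $n\ge0$, we have $\sum_{T\subseteq\{0,\dots,n-1\}}|\sS_T|\le\rho_d^{\,n+1}$.
\end{lemma}
\begin{proof}
A run of $j$ consecutive elements of $T$ contributes at most $c_j=d(2^j-1)+1$ distinct sums. So $|\sS_T|$ is at most the product of the $c_j$ over the maximal runs of $T$. Let $b_n$ be the sum of these products over all $T$, and put $b_{-1}=1$. Splitting according to the length $j\ge0$ of the run that starts at $0$ gives $b_n=\sum_{j=0}^nc_jb_{n-j-1}$. For both values of $d$,
\[
\sum_{j\ge0}c_j\rho_d^{-j-1}=\frac d{\rho_d-2}-\frac{d-1}{\rho_d-1}=1.
\]
The bound $b_n\le\rho_d^{\,n+1}$ follows by induction.
\end{proof}

Taking $d=2$, $E=\{0\}$, $M=1$ and $U_1=1$ in these two lemmas gives the following.

\begin{corollary}\label{cor:parabola}
For fixed $k$, the functions $\one[y_0+y_1\theta+y_2\theta^2=c]$ on $\F_q^3$, for $\theta,c\in\F_q$, all lie in the span of $q^{\beta+o(1)}$ functions.
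\end{corollary}

Next we choose the weights $U_j$. We want many of them, with local decoding, and with small sumsets $E+\sS_T$. A subcode of a Reed--Muller code over a subfield has all three properties, and the decoding below is the usual one along lines.

\begin{lemma}\label{lem:weights}
Let $r\ge2$, $\ell=r\ell_0$ and $0\le\ell_1\le\ell_0-\log_2r$. Put $q_0=2^{\ell_0}$, $M=2^{r\ell_1}$ and
\[
E=\Bigl\{\sum_{i=0}^{r-1}n_iq_0^{\,i}:\ 0\le n_i<2^{\ell_1}\Bigr\}.
\]
\begin{enumerate}
\item[(a)] There are linear combinations $U_1,\dots,U_M$ of the monomials $\lambda^n$, $n\in E$, such that for each $j\in[M]$ there are $q/q_0$ disjoint sets $S\subseteq\F_q$ satisfying
\[
\sum_{\lambda\in S}U_{j'}(\lambda)=\one[j'=j]\qquad\text{for all }j'\in[M].
\]
\item[(b)] $\sum_{T\subseteq\{0,\dots,\ell-1\}}|E+\sS_T|\le\bigl(3\cdot4^{\ell_1}\rho_d^{\,\ell_0-\ell_1+1}\bigr)^r$.
\end{enumerate}
\end{lemma}
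\begin{proof}
(a) The $M$ monomials have exponents less than $q$, so they are linearly independent as functions. Hence there are points $\lambda_1,\dots,\lambda_M$ and a basis $U_1,\dots,U_M$ of their span with $U_{j'}(\lambda_j)=\one[j'=j]$.

Let $v\in\F_q^*$ and $\theta\in\F_{q_0}$. Since $(\lambda_j+\theta v)^{q_0^i}=\lambda_j^{q_0^i}+\theta v^{q_0^i}$, the function $\theta\mapsto U_{j'}(\lambda_j+\theta v)$ is a polynomial of degree at most $r(2^{\ell_1}-1)\le q_0-2$. Its sum over $\F_{q_0}$ is therefore zero. So the set $S=\lambda_j+\F_{q_0}^*v$ has the required property. There are $(q-1)/(q_0-1)\ge q/q_0$ such sets, and they are disjoint.

(b) Cut the $\ell$ digit positions into $r$ periods of length $\ell_0$. Cut each period into its first $\ell_1$ positions and the rest. The size of a sumset is at most the product of the sizes of the summands, so we can bound each piece separately and multiply. On the first piece of a period there are $2^{\ell_1}$ choices for $T$, and the contributions of $E$ and $\sS_T$ together take at most $3\cdot2^{\ell_1}$ values. On the second piece $E$ contributes nothing, and Lemma~\ref{lem:digits} applies.
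\end{proof}

\section{Disjoint repair groups}\label{sec:drgp}

\subsection{Lines and parabolas}

\begin{proposition}\label{prop:short}
Fix $d\in\{1,2\}$ and $\gamma\in[0,1]$. If $N\le n^{d+1+\gamma}$ and $t\le n$, then as $n\to\infty$,
\[
\red(N,t)\le n^{2\gamma+(1-\gamma)\log_2\rho_d+o(1)}.
\]
For $d=1$ the bound is attained by linear codes.
\end{proposition}
\begin{proof}
Fix a small $\eps>0$. Let $r=\lceil1/\eps\rceil$, let $\ell=r\ell_0$ with $\ell_0$ large, and let $\ell_1=\lceil(1-\eps)\gamma\ell_0\rceil$. Then Lemma~\ref{lem:weights} applies.

\emph{A separated family.} For $\lambda\in\F_q$ and $z\in\F_q^{d+1}$, define
\[
F_\lambda(z)=\begin{cases}\one[z(\lambda)=0]&\text{if }d=1,\\[2pt] \one[z(\lambda)=0]\cdot A_0(z_1,z_2\lambda)&\text{if }d=2,\end{cases}
\]
where $A_0$ comes from Lemma~\ref{lem:tie} with $K=1$. In both cases $F_\lambda(0)=1$. For $d=1$, a nonzero $z$ has at most one root. For $d=2$, suppose that a nonzero $z$ has distinct roots $\lambda$ and $\mu$. Then $z_2\ne0$ and $z_1=z_2(\lambda+\mu)\ne0$. The two arguments $(z_1,z_2\lambda)$ and $(z_1,z_2\mu)$ therefore have the form $(u,w)$ and $(u,u+w)$ with $u\ne0$. By Lemma~\ref{lem:tie}(b), one of $F_\lambda(z)$ and $F_\mu(z)$ is even.

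So the family is separated. Its height is at most $k-1$ for a constant $k=k(\eps)$, and we take $k=1$ if $d=1$. Define $f_{x,\lambda}$ by \eqref{eq:translate}.

\emph{Repair groups.} Let $\cX=\F_q^{d+1}\times[M]$. Take the weights $U_j$ from Lemma~\ref{lem:weights} and their lifts from Lemma~\ref{lem:span}. For a coordinate $(x,j)$ and each of the $q/q_0$ sets $S$ belonging to $j$, define
\[
f_S(y,j')=\sum_{\lambda\in S}\tilde U_{j'}(\lambda)\,f_{x,\lambda}(y).
\]
At $y=x$ we get $2^{k-1}\sum_{\lambda\in S}\tilde U_{j'}(\lambda)$. This depends only on the sum modulo $2$, so it equals $2^{k-1}\one[j'=j]$. At $y\ne x$, at most one $\lambda$ has $f_{x,\lambda}(y)\ne0$, and this $\lambda$ lies in at most one set $S$. Hence the functions $f_S$ are nonzero at $(x,j)$, and their supports pairwise meet only there.

\emph{Redundancy.} By Lemma~\ref{lem:affine}, $f_{x,\lambda}(y)$ is the product of $\one[y(\lambda)=x(\lambda)]$ and a function in the span of $\cP((d+1)\ell,2\eps\ell)$, once $\ell$ is large. So every $f_S$ lies in the span of the products of these monomials with the functions of Lemma~\ref{lem:span}. By \eqref{eq:mono} and Lemma~\ref{lem:weights}(b), the number of these products is at most
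\[
q^{\eps'+o(1)}\cdot4^{r\ell_1}\rho_d^{\,r(\ell_0-\ell_1)}\le q^{2\gamma+(1-\gamma)\log_2\rho_d+\eps'+o(1)}.
\]
We also have $|\cX|\ge q^{(1-\eps)(d+1+\gamma)}$ and $q/q_0\ge q^{1-\eps}$. Given $n$, choose the least $q=2^{r\ell_0}$ with $q^{1-\eps}\ge n$, and apply Lemma~\ref{lem:code}. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Quadratic forms}

\begin{proposition}\label{prop:long}
Fix $m\ge2$ and let $D=\binom{m+2}2$. If $N\le n^D$ and $t\le n^m$, then as $n\to\infty$,
\[
\red(N,t)\le n^{2m-2+\beta+o(1)}.
\]
\end{proposition}

We begin with the setup. Fix a large integer $\kappa$, put $\eps=1/\kappa$, and let $\ell$ be a large multiple of $\kappa^2$.

\paragraph{Coordinates.}
Let $\cX$ be the space of quadratic forms on $\F_q^{m+1}$. Let $v_1,\dots,v_D$ be the standard basis vectors and their pairwise sums. A form $z$ is determined by $z(v_1),\dots,z(v_D)$, which identifies $\cX$ with $\F_q^D$. Cut each value $z(v_i)$ into $\kappa$ blocks of $b=\eps\ell$ bits. This writes $z=(z_1,\dots,z_B)$ with $B=D\kappa$. Let $i(a)$ be the index for which block $a$ is part of $z(v_{i(a)})$. In particular, $z_a\ne0$ implies $z(v_{i(a)})\ne0$.

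\paragraph{Indices of the checks.}
Let $\Lambda$ be the set of points of the projective space of $\F_q^{m+1}$, other than those spanned by $v_1,\dots,v_D$. For large $q$ we have $q^m\le|\Lambda|\le2q^m$. For each $i$, fix a hyperplane that does not contain $v_i$. Let $\Sigma_i$ contain one nonzero vector from each of its one-dimensional subspaces, so that $|\Sigma_i|\le2q^{m-1}$. Every $\lambda\in\Lambda$ is spanned by $\sigma+\theta v_i$ for a unique pair
\[
(\sigma,\theta)=(\sigma_i(\lambda),\theta_i(\lambda))\in\Sigma_i\times\F_q.
\]
Thus $\sigma_i(\lambda)$ names the line through $v_i$ and $\lambda$. Let $z(\sigma,v)=z(\sigma+v)+z(\sigma)+z(v)$ denote the polar form of $z$. Then
\begin{equation}\label{eq:polar}
z(\sigma+\theta v_i)=z(\sigma)+z(\sigma,v_i)\,\theta+z(v_i)\,\theta^2.
\end{equation}

\paragraph{Checks that separate lines.}
Let $\K$ be the field with $q^{1/\kappa^2}$ elements, and let $R=(m-1)\kappa^2+1$. Then $|\K|^R\ge2q^{m-1}$, so we may fix an injection $\sigma\mapsto(\sigma^{(1)},\dots,\sigma^{(R)})$ from each $\Sigma_i$ to $\K^R$. Identify a block $z_a$, in an $\F_2$-linear way, with a polynomial over $\K$ of degree at most $\kappa$ and with zero constant term. For $a'\le a$ define
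\[
\eta^\sigma_{a',a}(z)=\sum_{a'\le c<a}\ \sum_{j=1}^Rz_c(\sigma^{(j)})\,X^{c+j}\in\K[X].
\]
This map is $\F_2$-linear in $z$. It takes at most $|\K|^{R+B-1}=q^{m-1+D\eps}$ values.

A nonzero block $P$ is a nonconstant polynomial, so its level sets in $\K$ have size at most $\kappa$. Fix an order on $\K$. Define the \emph{signature} $\sig(P,\sigma)\in[\kappa]^R$ by letting its $j$th entry be the position of $\sigma^{(j)}$ in the level set of $P$ that contains it. The next lemma uses a triangular system, in the spirit of those in linear-algebraic list decoding~\cite{GW13}.

\begin{lemma}\label{lem:triangular}
Let $a'<a$ and $\sigma,\bar\sigma\in\Sigma_i$. Suppose that $z_{a'}\ne0$, that $\eta^\sigma_{a',a}(z)=\eta^{\bar\sigma}_{a',a}(z)$, and that $\sig(z_{a'},\sigma)=\sig(z_{a'},\bar\sigma)$. Then $\sigma=\bar\sigma$.
\end{lemma}
\begin{proof}
Suppose not, and let $j$ be the first index with $\sigma^{(j)}\ne\bar\sigma^{(j)}$. The coefficient of $X^{a'+j}$ in $\eta^\sigma_{a',a}(z)$ is $z_{a'}(\sigma^{(j)})$ plus terms that involve only $\sigma^{(1)},\dots,\sigma^{(j-1)}$. Hence $\sigma^{(j)}$ and $\bar\sigma^{(j)}$ lie in the same level set of $z_{a'}$. They have the same position in it, so they are equal. This is a contradiction.
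\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
\emph{An identity.} Put $e_a=\one[z_a\ne0]$, $\delta_a=\one[z_{<a}=0]$ and $\delta=\delta_{B+1}=\one[z=0]$. Splitting according to the first nonzero block gives
\begin{equation}\label{eq:first}
\delta_a=1-\sum_{a'<a}e_{a'}\delta_{a'}.
\end{equation}
Fix $\lambda\in\Lambda$. For $a'\le a\le B$, and with $\sigma=\sigma_{i(a)}(\lambda)$, let
\[
g_\lambda=\one[z(\lambda)=0],\qquad\chi_{\lambda,a',a}=\one[\eta^\sigma_{a',a}(z)=0].
\]
Multiply the case $a=B+1$ of \eqref{eq:first} by $g_\lambda$. For $a\le B$, multiply \eqref{eq:first} by $\chi_{\lambda,1,a}$ and use $\chi_{\lambda,1,a}\delta_{a'}=\chi_{\lambda,a',a}\delta_{a'}$. This gives
\[
\delta=g_\lambda-\sum_ag_\lambda e_a\delta_a,\qquad
\delta_a=\chi_{\lambda,1,a}-\sum_{a'<a}\chi_{\lambda,a',a}\,e_{a'}\delta_{a'}.
\]
A \emph{type} is a triple $\pi=(a',a,\phi)$ with $1\le a'<a\le B$ and $\phi\in[\kappa]^R$. The number of types does not depend on $\ell$. Define the $0/1$-valued function
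\[
G_{\lambda,\pi}=g_\lambda\cdot\chi_{\lambda,a',a}\cdot e_a\cdot\one\bigl[z_{a'}\ne0\text{ and }\sig(z_{a'},\sigma_{i(a)}(\lambda))=\phi\bigr].
\]
Substituting the second identity into the first, we obtain
\begin{equation}\label{eq:identity}
\delta=g_\lambda-\sum_ag_\lambda\,\chi_{\lambda,1,a}\,e_a+\sum_{\pi=(a',a,\phi)}G_{\lambda,\pi}\,\delta_{a'}.
\end{equation}

\emph{The checks.} We now replace each factor $\delta_{a'}$ by a function of low degree. List the types in nonincreasing order of $a'$, and apply Lemma~\ref{lem:psi} to each in turn. This gives increasing disjoint windows $I_\pi$ and functions $\Psi_\pi$, whose first argument has $a'-1$ blocks. Their degrees are at most $2\eps\ell$. Their heights are at most $k-1$, for some $k$ that does not depend on $\ell$. For $\pi=(a',a,\phi)$ and $i=i(a)$, put
\[
\psi_{\lambda,\pi}(z)=\Psi_\pi\bigl(z_{<a'},\ z(\sigma_i(\lambda),v_i),\ z(v_i)\,\theta_i(\lambda)\bigr),
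\]
and define
\begin{equation}\label{eq:F}
F_\lambda=g_\lambda-\sum_ag_\lambda\,\chi_{\lambda,1,a}\,e_a+\sum_\pi G_{\lambda,\pi}\,\psi_{\lambda,\pi}.
\end{equation}

\emph{The family is separated.} By Lemma~\ref{lem:psi}(a), $\psi_{\lambda,\pi}(z)=1$ when $z_{<a'}=0$. Subtracting \eqref{eq:identity} from \eqref{eq:F} therefore gives
\[
F_\lambda(z)=\delta(z)+\sum_{\pi=(a',a,\phi)\,:\ z_{<a'}\ne0}G_{\lambda,\pi}(z)\,\psi_{\lambda,\pi}(z).
\]
In particular $F_\lambda(0)=1$. Let $z\ne0$, and suppose that $\lambda\ne\mu$ and that neither $F_\lambda(z)$ nor $F_\mu(z)$ is even. By Lemma~\ref{lem:psi}(b), a term of the sum is even unless $\scale(z_{<a'})\in I_\pi$. By Lemma~\ref{lem:order}, at most one type $\pi=(a',a,\phi)$ in the sum meets this condition, and this type depends only on $z$. So such a type exists, $G_{\lambda,\pi}(z)=G_{\mu,\pi}(z)=1$, and neither $\psi_{\lambda,\pi}(z)$ nor $\psi_{\mu,\pi}(z)$ is even.

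Let $i=i(a)$. Lemma~\ref{lem:triangular} shows that $\sigma_i(\lambda)=\sigma_i(\mu)$; call this vector $\sigma$. Since $z_a\ne0$, we have $z(v_i)\ne0$. Since $g_\lambda(z)=g_\mu(z)=1$, the distinct elements $\theta_i(\lambda)$ and $\theta_i(\mu)$ are the two roots of the quadratic \eqref{eq:polar}. Hence
\[
u:=z(\sigma,v_i)=z(v_i)\,\theta_i(\lambda)+z(v_i)\,\theta_i(\mu)\ne0.
\]
With $w=z(v_i)\theta_i(\lambda)$, the values $\psi_{\lambda,\pi}(z)$ and $\psi_{\mu,\pi}(z)$ are $\Psi_\pi(z_{<a'},u,w)$ and $\Psi_\pi(z_{<a'},u,u+w)$. One of them is even by Lemma~\ref{lem:psi}(c). This is a contradiction.

\emph{Redundancy.} Define $f_{x,\lambda}$ by \eqref{eq:translate}, and expand it using \eqref{eq:F}. The first term is a multiple of $\one[y(\lambda)=x(\lambda)]$. There are at most $q|\Lambda|\le2q^{m+1}$ such functions.

Every other term has the form
\[
g_\lambda(y-x)\cdot\chi_{\lambda,a',a}(y-x)\cdot2^{k-1}P(\varphi(y)),
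\]
where $\varphi$ is affine over $\F_2$, and $P$ has degree at most $2b+2\eps\ell=4\eps\ell$ and height at most $k-1$. Group these terms by $a'$, $a$ and $\sigma=\sigma_i(\lambda)$, where $i=i(a)$. There are at most $2B^2q^{m-1}$ groups. Within one group we bound the three factors as follows.
\begin{itemize}
\item By \eqref{eq:polar}, the first factor has the form $\one[y_0+y_1\theta+y_2\theta^2=c]$, where $(y_0,y_1,y_2)=(y(\sigma),y(\sigma,v_i),y(v_i))$ is the same function of $y$ throughout the group. By Corollary~\ref{cor:parabola}, it lies in the span of $q^{\beta+o(1)}$ fixed functions.
\item The second factor is the indicator of a fiber of $\eta^\sigma_{a',a}$. There are at most $q^{m-1+D\eps}$ fibers.
\item By Lemma~\ref{lem:affine}, the third factor lies in the span of $\cP(D\ell,5\eps\ell)$, once $\ell$ is large. This set has at most $q^{\eps'}$ elements by \eqref{eq:mono}.
\end{itemize}
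Taking products, all the $f_{x,\lambda}$ lie in the span of at most
\[
2q^{m+1}+2B^2q^{m-1}\cdot q^{\beta+o(1)}\cdot q^{m-1+D\eps}\cdot q^{\eps'}\le q^{2m-2+\beta+\eps'+o(1)}
\]
functions, where we used $m\ge2$. We have $|\cX|=q^D$ and $|\Lambda|\ge q^m$. Given $n$, choose the least $q=2^\ell\ge n$ with $\kappa^2\mid\ell$, and apply Lemma~\ref{lem:code}. Since $\kappa$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 1, apply Proposition~\ref{prop:short} with $n=N^\tau$, $d=1$ and $\gamma=1/\tau-2$. The redundancy is at most $n^{\alpha+(2-\alpha)\gamma+o(1)}$, and $n^\gamma=N/n^2$.

For part 2, apply it with $n=N^\tau$, $d=2$ and $\gamma=\max\{0,1/\tau-3\}$. The redundancy is at most $n^{\beta+(2-\beta)\gamma+o(1)}$, and $n^\gamma=\max\{1,N/n^3\}$.

For part 3, apply Proposition~\ref{prop:long} with $n=N^{\tau/m}$. The hypothesis on $\tau$ says exactly that $N\le n^D$.
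\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $m=\lceil2/\tau\rceil-3$. Then $m\ge2$ and $\frac{(m+1)(m+2)}{2m}>\frac{m+3}2\ge\frac1\tau$, so part 3 of Theorem~\ref{thm:main} applies. Since $m<2/\tau$, we have $(2-\beta)/m>0.114\,\tau>\tau/9$. This gives the first bound.

If $\tau\le1/3$, then $2\tau<1/2+(\alpha-1)\tau$, so the second bound follows from the first. If $1/3<\tau<1/2$, it follows from part 1, because
\[
t^\alpha(N/t^2)^{2-\alpha}=t^{\alpha-1}\sqrt N\cdot(N/t^2)^{-(\alpha-3/2)}
\]
and $\alpha>3/2$. Of the two codes, take the one with smaller redundancy.
\end{proof}

\section{Conclusion}

Several questions remain open.
\begin{enumerate}
\item The statement one would most like is $\red(N,t)\le t\cdot N^{o(1)}$ for all $t<N$, which would match the distance bound. We can neither prove nor refute it. Our exponent of $t$ is below $2$ for every $\tau$, but it tends to $2$ as $\tau\to0$. Is there an absolute constant $c>0$ with $\red(N,t)\le t^{2-c}N^{o(1)}$?
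\item At $t=\sqrt N$ we only recover the exponent $\log_43$ of \cite{GKS13}. Can it be lowered?
\item Our tie-breaker relies on the linear relation between the two roots of a quadratic. A low-degree way to choose among the roots of a polynomial of higher degree would allow the other codes of \cite{LN19} to be used in Proposition~\ref{prop:short}.
\item The constant $k$ grows very quickly as $\eps\to0$, so the $o(1)$ terms for our nonlinear codes decay very slowly. It would be useful to have versions with small overhead and with an efficient encoder.
\end{enumerate}

\end{document}
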